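\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\kla}[1]{\langle #1\rangle}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\vQ}{\vec{Q}}
\newcommand{\vS}{\vec{S}}
\newcommand{\vT}{\vec{T}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\ZFCm}{\ensuremath{\mathsf{ZFC}^-}}
\newcommand{\FA}{\ensuremath{\mathsf{FA}}}
\newcommand{\MM}{\ensuremath{\mathsf{MM}}}
\newcommand{\SRP}{\ensuremath{\mathsf{SRP}}}
\newcommand{\DSRP}{\ensuremath{\mathsf{DSRP}}}
\newcommand{\eDSRP}{\ensuremath{\mathsf{eDSRP}}}
\newcommand{\SSP}{\ensuremath{\mathsf{SSP}}}
\newcommand{\infSC}{\ensuremath{\infty\text{-}\mathsf{SC}}}

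\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Diagonal strong reflection: a short proof]{A short proof of the Cox--Fuchs theorem on diagonal strong reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Fuchs showed that each forcing axiom implies the corresponding fragment of the diagonal strong reflection principle, and they described the stationary set preserving and the $\infty$-subcomplete fragments combinatorially. A short proof of these results, in their full generality, is given. It rests on one lemma about lower bounds for generic filters over countable models. The same lemma shows that the generic chain has length $\omega_1$, so that neither a generalization of Friedman's theorem nor an auxiliary forcing is needed.
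\end{abstract}
\keywords{Forcing axioms, strong reflection principle, diagonal reflection, subcomplete forcing}
\subjclass[2020]{03E57, 03E35, 03E05}
\maketitle

\section{Introduction}

Cox and Fuchs \cite{CF} introduced the diagonal strong reflection principle \DSRP, which strengthens both Todor\v{c}evi\'{c}'s principle \SRP{} and the weak diagonal reflection principle of Cox \cite{Cox}. In the formulation of Feng and Jech \cite{FJ}, \SRP{} asks for a continuous $\in$-chain through one projective stationary set. The diagonal principle asks for a chain that visits all those members of a family $\calS$ which lie in some model of size $\omega_1$, at times prescribed by a sequence $\vT$ of disjoint stationary subsets of $\omega_1$. There is a natural forcing $\P_{\calS,\vT}$ that adds such a chain. Following the pattern that Fuchs \cite{Fuchs} set for \SRP, the fragment $\Gamma$-\DSRP{} consists of the instances whose forcing belongs to the class $\Gamma$. The main result of \cite{CF} is stated there in three parts:
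\begin{enumerate}[label=(\arabic*)]
\item the forcing axiom for any class $\Gamma$ implies $\Gamma$-\DSRP{} \cite[Lemmas 3.8 and 3.11]{CF},
\item $\P_{\calS,\vT}$ preserves stationary subsets of $\omega_1$ iff $\calS$ is projective stationary on $\vT$ \cite[Thm.~4.6]{CF},
\item $\P_{\calS,\vT}$ is $\infty$-subcomplete iff $\calS$ is spread out on $\vT$ \cite[Thm.~5.5]{CF}.
\end{enumerate}
The resulting principles capture consequences of forcing axioms that \SRP{} misses, by work of Larson \cite{Larson}. Fuchs and Sakai \cite{FSa} have recently derived some of these consequences from the $\infty$-subcomplete fragment of \SRP, under the extra assumption that the nonstationary ideal on $\omega_1$ is not saturated. We know of no proof of (1)--(3) other than the original one.

That proof starts by showing that conditions extend to any countable length, and this is its longest step. Friedman's theorem \cite{Friedman} on closed subsets of stationary sets is generalized by an induction on ``approachable'' ordinals, and the generalization is transferred to $[H_\kappa]^\omega$ by means of an auxiliary $\sigma$-closed forcing. Part (1) then uses an argument of Woodin \cite[Lemma 2.53]{Woodin}. Parts (2) and (3) each have their own construction of lower bounds in three cases, and (3) needs a distributivity lemma as well.

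We proceed in the opposite order. We first give a criterion for a generic filter over a countable model to have a lower bound, \emph{without knowing the length of its chain} (Lemma \ref{lem:bound}). A least unattainable length would contradict this criterion at once, which disposes of the long step. The hypotheses in (2) and (3) say just that the criterion can be met, by choosing the model in (2) and by moving it in (3). For (1) we write down the dense sets directly, and in (3) absoluteness takes the place of distributivity. The proofs of (1)--(3) use only textbook set theory.

The theorem and the forcing are due to Cox and Fuchs, who adapted posets of Cox \cite{Cox} and Foreman \cite{Foreman}, and the individual techniques below are classical. Bounding a generic filter by placing the model on top goes back to club shooting \cite{BHK}. It underlies Shelah's notion of $S$-completeness \cite[Ch.~V]{Shelah} and is used throughout \cite{FJ}, \cite{Fuchs} and \cite{CF}. Lemma \ref{lem:length} is a form of the familiar elementary submodel proof of Friedman's theorem, and Fact \ref{fact:parameters} is Jensen's. Our contribution is to run a single such argument on the diagonal forcing itself and to derive everything from it.

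Section \ref{sec:background} fixes terminology. Section \ref{sec:forcing} contains the lemma on lower bounds and the proof of (1), and Sections \ref{sec:ssp} and \ref{sec:sc} prove (2) and (3). In Sections \ref{sec:consequences} and \ref{sec:limitations}, we recover the exact reflection theorem \cite[Thm.~6.1]{CF} and the separation of \DSRP{} from Martin's Maximum \cite[Thm.~7.1]{CF}. The further applications and separations in \cite{CF} are not reproved here.

\section{Some background}
\label{sec:background}

We write $[H]^\omega$ for the set of countable subsets of $H$. A subset of $[H]^\omega$ or of $[H]^{\omega_1}$ is \emph{stationary} if for every $F:[H]^{<\omega}\to H$, it has a member closed under $F$. If $R\sub[H]^\omega$ is stationary and $H\in H_\theta$, with $\theta$ regular, then every element of $H_\theta$ belongs to some countable $M\prec H_\theta$ with $M\cap H\in R$; see \cite[Ch.~8]{Jech}.

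A \emph{continuous $\in$-chain} is a sequence $\seq{Q_\alpha}{\alpha<\gamma}$ of countable sets with $Q_\alpha\in Q_{\alpha+1}$, and with $Q_\alpha=\bigcup_{\beta<\alpha}Q_\beta$ for limit $\alpha$. Nothing below changes if one also requires $Q_\beta\in Q_\alpha$ and $Q_\beta\sub Q_\alpha$ for all $\beta<\alpha$.

The forcing axiom $\FA(\Gamma)$ says that for each $\P\in\Gamma$, any $\omega_1$ dense subsets of $\P$ are met by a single filter. \SSP{} is the class of forcings that preserve stationary subsets of $\omega_1$, and \MM{} is $\FA(\SSP)$. For a countable model $M$ containing $\P$, we let $\delta_M=M\cap\omega_1$. An \emph{$M$-generic filter} is a filter on $\P\cap M$ that meets every dense subset of $\P$ belonging to $M$.

\begin{defn}
A transitive model $\bar N$ of \ZFCm{} is \emph{full} if for some $\gamma>0$, $L_\gamma(\bar N)\models\ZFCm$ and every function $f:u\to\bar N$ in $L_\gamma(\bar N)$ with $u\in\bar N$ has its range in $\bar N$. For a cardinal $\theta>\omega_1$, a \emph{$\theta$-frame} is a pair $(N,X)$ such that $H_\theta\sub N=L_\tau^E\models\ZFCm$ for some $\tau$ and $E$, and $X$ is a countable elementary submodel of $N$ that contains $\theta$ and has a full transitive collapse.
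\end{defn}

The next notion is the variant, due to Fuchs and Switzer \cite{FSw}, of Jensen's subcompleteness \cite{Jensen}.

\begin{defn}
\label{def:sc}
A forcing $\P$ is \emph{$\infty$-subcomplete}, written $\P\in\infSC$, if there is a $\theta$ with $\P\in H_\theta$ such that every $\theta$-frame $(N,X)$ with $\P\in X$ satisfies:
\begin{enumerate}
\item[$(\dagger)$] for every $a\in X$ and every $X$-generic $g$, some condition forces that there is an elementary $\pi:X\to N$ with $\pi(a)=a$ and $\pi[g]\sub\dot G$.
\end{enumerate}
\end{defn}

The usual formulation results from composing $\pi$ with the inverse of the collapse of $X$. As $a$ may be a tuple, $\pi$ can be made to fix any finitely many elements of $X$. An elementary $\pi:X\to N$, in $\V$ or in a generic extension, satisfies $\pi(y)=\pi[y]$ for each countable $y\in X\cap H_\theta$, because it carries an enumeration of $y$ to one of $\pi(y)$. Hence $\pi$ is the identity on $\delta_X$, and $\pi[X]\cap\omega_1=\delta_X$.

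\section{Diagonal chains and the forcing that adds them}
\label{sec:forcing}

Fix a regular $\kappa\ge\omega_2$, and write $H=H_\kappa$. Let $\calS$ be a nonempty family of stationary subsets of $[H]^\omega$, and let $\vT=\seq{T_i}{i<\omega_1}$ be a sequence of pairwise disjoint stationary subsets of $\omega_1$. Set
\[
D=\bigcup_{i<\omega_1}T_i
\qquad\text{and}\qquad
Z=\{\alpha\mid\alpha\in T_i\text{ for some }i\ge\alpha\}.
\]
We recall two definitions from \cite{CF}.

\begin{defn}
\label{def:dsrp}
A \emph{diagonal chain through $\calS$ up to $X$ with respect to $\vT$} consists of a continuous $\in$-chain $\vQ=\seq{Q_\alpha}{\alpha<\omega_1}$ in $[H]^\omega$ and a sequence $\vS=\seq{S_i}{i<\omega_1}$ such that
\begin{enumerate}[label=(\alph*)]
\item $Q_\alpha\in S_i$ whenever $\alpha\in T_i$,
\item $X\cap H=\bigcup_{\alpha<\omega_1}Q_\alpha$, and $\vQ\rest\alpha\in X$ for all $\alpha<\omega_1$,
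\item $X\cap\calS=\{S_i\mid i<\omega_1\}$.
\end{enumerate}
The principle $\DSRP(\calS,\vT)$ says that for regular $\theta$ with $\calS\sub H_\theta$, there are stationarily many $X\in[H_\theta]^{\omega_1}$ with $\omega_1\sub X$ that admit such a chain.
\end{defn}

\begin{defn}
A condition in $\P=\P_{\calS,\vT}$ is a pair $p=\kla{\vQ^p,\vS^p}$, where $\vQ^p=\seq{Q^p_\alpha}{\alpha\le\delta^p}$ is a continuous $\in$-chain in $[H]^\omega$, $\vS^p=\seq{S^p_i}{i<\lambda^p}$ is a sequence of members of $\calS$, the ordinals $\delta^p$ and $\lambda^p$ are countable, and
\[
\text{if }\alpha\le\delta^p\text{ and }\alpha\in T_i,\text{ then }i<\lambda^p\text{ and }Q^p_\alpha\in S^p_i.
\]
Stronger conditions end-extend both sequences. For a class $\Gamma$, the principle $\Gamma$-$\DSRP(\kappa)$ asserts $\DSRP(\calS,\vT)$ for all $\calS$ and $\vT$ as above with $\P_{\calS,\vT}\in\Gamma$. The principle $\Gamma$-\DSRP{} asserts this for all regular $\kappa\ge\omega_2$, and \DSRP{} is \SSP-\DSRP.
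\end{defn}

For a filter $g$, let $\vQ^g$ and $\vS^g$ be the unions of the first and of the second coordinates of its members. The following terminology records what a condition requires of later entries of the chain.

\begin{defn}
The \emph{demands} of a condition $p$ are the following pairs $(A,R)$:
\begin{enumerate}[label=(\Roman*)]
\item $(\omega_1\setminus D,\ [H]^\omega)$,
\item $(T_i,\ S^p_i)$, for $i<\lambda^p$,
\item $(Z,\ \bigcup\calS)$.
\end{enumerate}
\end{defn}

If $(A,R)$ is a demand of $p$, then $R$ is stationary, and $Q^q_\alpha\in R$ whenever $q\le p$, $\alpha\le\delta^q$ and $\alpha\in A$. Every pair $(T_i,S)$ with $S\in\calS$ is a demand of some condition: take $\vS^p$ long enough and constantly $S$, and let $\vQ^p$ consist of one member of $S$.

\begin{obs}
\label{obs:step}
The second coordinate of a condition $p$ can be prolonged by any countable sequence of members of $\calS$. For each countable $x\sub H$, there is a $q\le p$ with $\delta^q=\delta^p+1$ and $x\sub Q^q_{\delta^q}$.
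\end{obs}

\begin{proof}
The first claim is clear. It lets us assume that $p$ has a demand $(A,R)$ of type (I) or (II) with $\delta^p+1\in A$. Since $R$ is cofinal in $[H]^\omega$, it has a member that includes $x\cup\bigcup_{\alpha\le\delta^p}(Q^p_\alpha\cup\{Q^p_\alpha\})$. Append this member to $\vQ^p$.
\end{proof}

Let $b=\kla{H,\calS,\vT,\P}$, and fix a regular $\theta^*$ with $b\in H_{\theta^*}$. A countable set $M$ is \emph{suitable} if $b\in M\prec N$ for some transitive model $N\supseteq H_{\theta^*}$ of \ZFCm. Here is the key lemma.

\begin{lem}
\label{lem:bound}
Let $M$ be suitable, and let $g$ be $M$-generic. Then $\vS^g$ has length $\delta_M$, and $\vQ^g$ has some limit length $\ell\le\delta_M$ and union $M\cap H$.

Suppose that a member of $g$ has a demand $(A,R)$ with $\ell\in A$ and $M\cap H\in R$. If the demand is of type {\rm(III)}, suppose also that $\ell=\delta_M$. Then $g$ has a lower bound $q$ with $\delta^q=\ell$.
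\end{lem}

\begin{proof}
Each $p\in g$ is in $M$, so $\delta^p,\lambda^p<\delta_M$ and each $Q^p_\alpha$ is a subset of $M$. The first claim now follows from Observation \ref{obs:step} and genericity.

Thus $\vQ^g{}^\frown\kla{M\cap H}$ is a continuous $\in$-chain, and only the requirement at its last index $\ell$ is in question. For type (I) there is no requirement, and for type (II) it is met by $\vS^g$. For type (III), we have $\ell\in T_i$ with $i\ge\ell=\dom(\vS^g)$, so we may prolong $\vS^g$ to a sequence whose $i$-th entry contains $M\cap H$.
\end{proof}

\begin{lem}
\label{lem:length}
For each $\gamma<\omega_1$, the open set $\Delta_\gamma=\{q\in\P\mid\delta^q\ge\gamma\}$ is dense.
\end{lem}

\begin{proof}
Otherwise, let $\ell$ be least such that some $p$ has no extension in $\Delta_\ell$. Prolonging $\vS^p$, we may assume that $p$ has a demand $(A,R)$ of type (I) or (II) with $\ell\in A$. Choose a suitable $M$ with $p,\ell\in M$ and $M\cap H\in R$, and an $M$-generic $g\ni p$. Then $g$ meets $\Delta_\gamma$ for all $\gamma<\ell$ and misses $\Delta_\ell$, so $\vQ^g$ has length exactly $\ell$. Lemma \ref{lem:bound} yields an extension of $p$ in $\Delta_\ell$, a contradiction.
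\end{proof}

So a $\V$-generic chain has length $\omega_1^\V$ and union $H$. Moreover, $\ell$ always equals $\delta_M$ in Lemma \ref{lem:bound}, which therefore takes the following form.

\begin{cor}
\label{cor:bound}
Let $M$ be suitable, and let $g$ be $M$-generic. Then $\vQ^g$ has length $\delta_M$ and union $M\cap H$. If a member of $g$ has a demand $(A,R)$ with $\delta_M\in A$ and $M\cap H\in R$, then $g$ has a lower bound. \qed
\end{cor}

\begin{thm}
\label{thm:fa}
$\FA(\{\P_{\calS,\vT}\})$ implies $\DSRP(\calS,\vT)$. Hence $\FA(\Gamma)$ implies $\Gamma$-\DSRP, for every class $\Gamma$.
\end{thm}

\begin{proof}
Let $\theta$ be regular with $\calS\sub H_\theta$, and let $F:[H_\theta]^{<\omega}\to H_\theta$. For $\alpha<\omega_1$ and $q\in\P$ with $\delta^q,\lambda^q\ge\alpha$, let $h_\alpha(q)$ be the closure under $F$ of
\[
\alpha\cup\bigcup_{\beta<\alpha}\bigl(Q^q_\beta\cup\{\vQ^q\rest\beta,\ S^q_\beta\}\bigr).
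\]
This set is countable, and it does not change when $q$ is extended. By Lemma \ref{lem:length} and Observation \ref{obs:step}, the conditions $q$ with $\delta^q,\lambda^q\ge\alpha$ and
\begin{equation}
\label{eq:catch}
h_\alpha(q)\cap H\sub Q^q_{\delta^q},\qquad h_\alpha(q)\cap\calS\sub\ran(\vS^q)
\end{equation}
therefore form a dense set. Let $G$ be a filter that meets the $\alpha$-th of these sets in a condition $q_\alpha$, for each $\alpha<\omega_1$. The sets $h_\alpha(q_\alpha)$ increase with $\alpha$, so their union $X$ is closed under $F$, includes $\omega_1$, and has size $\omega_1$. By construction, $X$ includes each $Q^G_\beta$ and contains each $\vQ^G\rest\beta$ and each $S^G_\beta$. The remaining inclusions in (b) and (c) of Definition \ref{def:dsrp} hold by \eqref{eq:catch}. So $\kla{\vQ^G,\vS^G}$ is a diagonal chain up to $X$.
\end{proof}

\section{The stationary set preserving fragment}
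\label{sec:ssp}

\begin{defn}[\cite{CF}]
A set $R\sub[H]^\omega$ is \emph{projective stationary on} $A\sub\omega_1$ if $\{x\in R\mid x\cap\omega_1\in B\}$ is stationary for every stationary $B\sub A$. The family $\calS$ is \emph{projective stationary on $\vT$} if each $S\in\calS$ is projective stationary on each $T_i$, and $\bigcup\calS$ is projective stationary on $Z$.
\end{defn}

Since $[H]^\omega$ is projective stationary on every set, the latter property says exactly that $R$ is projective stationary on $A$ whenever $(A,R)$ is a demand of some condition.

\begin{thm}
\label{thm:ssp}
The following are equivalent:
\begin{enumerate}[label=\rm(\arabic*)]
\item $\calS$ is projective stationary on $\vT$.
\item $\P_{\calS,\vT}\in\SSP$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\implies$(2): Let $B\sub\omega_1$ be stationary, and let $p$ force that $\dot C$ is closed and unbounded in $\omega_1^\V$. By Fodor's lemma, $B$ has stationary intersection with $\omega_1\setminus D$, with $Z$, or with some $T_i$. So after prolonging $\vS^p$, there is a demand $(A,R)$ of $p$ such that $A\cap B$ is stationary. By (1), there is a suitable $M$ containing $p$ and $\dot C$, with $\delta_M\in A\cap B$ and $M\cap H\in R$. Let $g\ni p$ be $M$-generic. By Corollary \ref{cor:bound}, $g$ has a lower bound. It forces that $\dot C$ is unbounded in $\delta_M$, hence that $\delta_M\in\dot C\cap B$. (In particular, $\omega_1$ is preserved, since a cofinal $\omega$-sequence of successor ordinals would miss the stationary set of limit ordinals.)

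(2)$\implies$(1): Let $(A,R)$ be a demand of $p$, let $B\sub A$ be stationary, and let $F:[H]^{<\omega}\to H$. Let $G\ni p$ be generic over $\V$. In $\V[G]$, the sets $Q^G_\alpha$ with $\alpha$ a limit form a continuous increasing $\omega_1$-sequence of countable sets with union $H$. So for club many $\alpha$, $Q^G_\alpha$ is closed under $F$ and $Q^G_\alpha\cap\omega_1=\alpha$. By (2), one such $\alpha$ is in $B$. Then $x=Q^G_\alpha$ is a member of $R$, closed under $F$, with $x\cap\omega_1\in B$.
\end{proof}

\section{The subcomplete fragment}
\label{sec:sc}

\begin{defn}[\cite{CF}]
A stationary set $R\sub[H]^\omega$ is \emph{spread out on} $A\sub\omega_1$ if for all sufficiently large $\theta$, every $\theta$-frame $(N,X)$ with $A,R\in X$ satisfies:
\begin{enumerate}
\item[$(\ddagger)$] if $\delta_X\in A$, then for every $a\in X$ there is an elementary $\pi:X\to N$ with $\pi(a)=a$ and $\pi[X]\cap H\in R$.
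\end{enumerate}
The family $\calS$ is \emph{spread out on $\vT$} if each $S\in\calS$ is spread out on each $T_i$, and $\bigcup\calS$ is spread out on $Z$.
\end{defn}

The identity map shows that $[H]^\omega$ is spread out on every set. So again, the latter property says exactly that $R$ is spread out on $A$ whenever $(A,R)$ is a demand of some condition.

As usual, when verifying $(\dagger)$ or $(\ddagger)$, one may assume that $X$ contains a given parameter; see \cite[p.~116, Lemma 2.5]{Jensen} and \cite[Obs.~2.27]{Fuchs}. We include the argument, to cover the versions needed here.

\begin{fact}
\label{fact:parameters}
Let $z=\P$. Suppose there are $\theta$ and $c$ with $z,c\in H_\theta$ such that $(\dagger)$ holds for all $\theta$-frames with $z,c\in X$. Then for all sufficiently large $\mu$, $(\dagger)$ holds for all $\mu$-frames with $z\in X$. The same is true of $z=\kla{A,R}$ and $(\ddagger)$.
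\end{fact}

\begin{proof}
Call a pair $\kla{\theta,c}$ as in the hypothesis \emph{good}. Goodness need only be checked on frames with $|N|=|H_\theta|$. Indeed, given any frame, collapse an elementary submodel of $N$ of that size which includes $H_\theta\cup X$. This yields a $\theta$-frame and fixes $H_\theta$ pointwise, and an embedding as required for the new frame transfers to the old one by the inverse of the collapse. Hence goodness of $\kla{\theta,c}$ is evaluated correctly in $H_{|H_\theta|^+}$.

Let $\theta_0$ be least such that some $\kla{\theta_0,c}$ is good. For all large $\mu$, both $\theta_0$ and the set of these $c$ are definable in $H_\mu$ from $z$. If $(N,X)$ is a $\mu$-frame with $z\in X$, then $H_\mu$ is definable in $N$ from $\mu$, so $X$ contains $\theta_0$ and such a $c$. As $(N,X)$ is then a $\theta_0$-frame, we are done.
\end{proof}

\begin{thm}
\label{thm:sc}
The following are equivalent:
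\begin{enumerate}[label=\rm(\arabic*)]
\item $\calS$ is spread out on $\vT$.
\item $\P_{\calS,\vT}\in\infSC$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\implies$(2): Choose $\theta\ge\theta^*$ large enough for the definition of being spread out to apply to every demand. By Fact \ref{fact:parameters}, it suffices to verify $(\dagger)$ for $\theta$-frames $(N,X)$ with $b\in X$. Let $a\in X$, and let $g$ be $X$-generic. The ordinal $\delta_X$ lies in $\omega_1\setminus D$, in $Z$, or in some $T_i$ with $i<\delta_X=\dom(\vS^g)$. So some $p\in g$ has a demand $(A,R)\in X$ with $\delta_X\in A$. By (1), there is an elementary $\pi:X\to N$ fixing $a$, $b$ and $p$ such that $M=\pi[X]$ satisfies $M\cap H\in R$. Now $M$ is suitable, $\delta_M=\delta_X\in A$, and $\pi[g]$ is an $M$-generic filter containing $p$. By Corollary \ref{cor:bound}, $\pi[g]$ has a lower bound, which forces $\pi[g]\sub\dot G$.

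(2)$\implies$(1): Let $(A,R)$ be a demand of $p$. By Fact \ref{fact:parameters}, we can fix $\theta\ge\theta^*$ as in Definition \ref{def:sc}, and it suffices to verify $(\ddagger)$ for $\theta$-frames $(N,X)$ with $b,p,A,R\in X$. Let $\delta=\delta_X\in A$ and $a\in X$, and choose an $X$-generic $g\ni p$. By $(\dagger)$, there are a $\V$-generic $G$ and an elementary $\pi:X\to N$ in $\V[G]$ that fixes $a$, $b$ and $p$, with $\pi[g]\sub G$. For $\alpha<\delta$, we have $Q^G_\alpha=\pi(Q^g_\alpha)=\pi[Q^g_\alpha]$. By continuity and Corollary \ref{cor:bound},
\[
x:=Q^G_\delta=\bigcup_{\alpha<\delta}\pi[Q^g_\alpha]=\pi[X\cap H]=\pi[X]\cap H.
\]
Since $p\in G$ and $\delta\in A$, we have $x\in R$. In particular, $x$ is a countable set in $\V$.

It remains to find such an embedding in $\V$. There, enumerate $X=\{a_n\mid n<\omega\}$ and $x=\{x_n\mid n<\omega\}$. Consider the tree of finite sequences $e_0\sub\dots\sub e_n$ of finite partial elementary maps from $X$ to $N$ such that $e_0(a)=a$ and, for $k\le n$,
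\[
a_k\in\dom(e_k),\qquad x_k\in\ran(e_k),\qquad\ran(e_k)\cap H\sub x.
\]
Restrictions of $\pi$ give an infinite branch in $\V[G]$, so by absoluteness of well-foundedness there is one in $\V$. Its union is an elementary $\pi':X\to N$ with $\pi'(a)=a$ and $\pi'[X]\cap H=x\in R$.
\end{proof}

Theorems \ref{thm:fa}, \ref{thm:ssp} and \ref{thm:sc} are statements (1)--(3) of the introduction.

\section{Consequences for exact reflection}
\label{sec:consequences}

The applications in \cite{CF} go through two principles that do not mention $\vT$. The principle $\DSRP(\calS)$ asks for stationarily many $X\in[H_\theta]^{\omega_1}$ with $\omega_1\sub X$ for which there is a continuous $\in$-chain $\vQ$ that satisfies (b) of Definition \ref{def:dsrp} and lies in each $S\in X\cap\calS$ at stationarily many indices. The exact version $\eDSRP(\calS)$ adds that every $Q_\alpha$ lies in some $S\in X\cap\calS$.

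\begin{cor}[{\cite[Thm.~6.1]{CF}}]
Let $A\sub\omega_1$ be stationary. Assume either that \SSP-$\DSRP(\kappa)$ holds and each $S\in\calS$ is projective stationary on $A$, or that \infSC-$\DSRP(\kappa)$ holds and each $S\in\calS$ is spread out on $A$. Then $\DSRP(\calS)$ holds. If $A=\omega_1$, then $\eDSRP(\calS)$ holds.
\end{cor}

\begin{proof}
Let $\vT$ be any partition of $A$ into $\omega_1$ stationary sets. Both properties of a set $S$ persist when $S$ is enlarged or $A$ is shrunk; for being spread out, this uses Fact \ref{fact:parameters}. Since $Z$ and all $T_i$ are subsets of $A$, Theorem \ref{thm:ssp} or \ref{thm:sc} applies and gives $\DSRP(\calS,\vT)$. In a diagonal chain up to $X$, each member of $X\cap\calS$ is some $S_i$, and so contains $Q_\alpha$ for all $\alpha\in T_i$. If $A=\omega_1$, then every $\alpha$ is in some $T_i$.
\end{proof}

\section{Limitations}
\label{sec:limitations}

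Corollary \ref{cor:bound} applies to \emph{every} generic filter over the model, so one is free to meet additional dense sets. This is all that is needed to separate \DSRP{} from \MM. As in \cite{CF}, the argument is Miyamoto's, and it uses his consistency theorem \cite[Def.~5.4, Cor.~5.8]{Miyamoto}: if \ZFC{} is consistent with a supercompact cardinal, then it is consistent that there is a Souslin tree and that $\FA(\Gamma_0)$ holds, where $\Gamma_0$ is the class of forcings in \SSP{} that preserve all Souslin trees.

\begin{cor}[{\cite[Thm.~7.1]{CF}}]
If \ZFC{} is consistent with a supercompact cardinal, then \DSRP{} is consistent with the existence of a Souslin tree, and so does not imply \MM.
\end{cor}

\begin{proof}
By Theorem \ref{thm:fa}, it suffices to show that if $\P=\P_{\calS,\vT}$ is in \SSP, then it preserves every Souslin tree $U$. Let $p$ force that $\dot I$ is a maximal antichain in $U$, where we may assume $\lambda^p>0$. By Theorem \ref{thm:ssp}, there is a suitable $M$ containing $p$, $U$ and $\dot I$, with $\delta=\delta_M\in T_0$ and $M\cap H\in S^p_0$.

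Given $r\le p$ in $M$, consider the set of $w\in U$ for which there are $v\le_U w$ and $r'\le r$ with $r'\Vdash\check v\in\dot I$. It is dense open in $U$ and belongs to $M$. As $U$ is Souslin, it includes a whole level of $U$ below $\delta$, and this level is a subset of $M$. By elementarity, for each node $u$ of level $\delta$, the conditions that force some particular $v<_Uu$ into $\dot I$ are thus dense below $p$ in $\P\cap M$. Choose an $M$-generic $g\ni p$ that also meets these countably many sets. By Corollary \ref{cor:bound}, $g$ has a lower bound. It forces that $\dot I$ lies below level $\delta$, and hence is countable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHK}
J.~E. Baumgartner, L.~A. Harrington and E.~M. Kleinberg, Adding a closed unbounded set, \emph{J. Symbolic Logic} 41 (1976), 481--482.

\bibitem{Cox}
S.~Cox, The diagonal reflection principle, \emph{Proc. Amer. Math. Soc.} 140 (2012), 2893--2902.

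\bibitem{CF}
S.~D. Cox and G.~Fuchs, The diagonal strong reflection principle and its fragments, \emph{J. Symbolic Logic} (2023). Statement numbers refer to arXiv:2108.04400.

\bibitem{FJ}
Q.~Feng and T.~Jech, Projective stationary sets and a strong reflection principle, \emph{J. London Math. Soc.} 58 (1998), 271--283.

\bibitem{Foreman}
M.~Foreman, Smoke and mirrors: combinatorial properties of small cardinals equiconsistent with huge cardinals, \emph{Adv. Math.} 222 (2009), 565--595.

\bibitem{Friedman}
H.~Friedman, On closed sets of ordinals, \emph{Proc. Amer. Math. Soc.} 43 (1974), 190--192.

\bibitem{Fuchs}
G.~Fuchs, Canonical fragments of the strong reflection principle, \emph{J. Math. Log.} 21 (2021); arXiv:2009.06065.

\bibitem{FSa}
G.~Fuchs and H.~Sakai, Fragments of \SRP, the nonstationary ideal, and diagonal reflection, arXiv:2610.17547 (2026).

\bibitem{FSw}
G.~Fuchs and C.~B. Switzer, Iteration theorems for subversions of forcing classes, arXiv:2006.13376.

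\bibitem{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Jensen}
R.~B. Jensen, Subcomplete forcing and $\mathcal{L}$-forcing, in \emph{E-Recursion, Forcing and $C^*$-Algebras}, World Scientific, 2014, 83--182.

\bibitem{Larson}
P.~Larson, Separating stationary reflection principles, \emph{J. Symbolic Logic} 65 (2000), 247--258.

\bibitem{Miyamoto}
T.~Miyamoto, On iterating semiproper preorders, \emph{J. Symbolic Logic} 67 (2002), 1431--1468.

\bibitem{Shelah}
S.~Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{Woodin}
W.~H. Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}, de Gruyter, 1999.

\end{thebibliography}

\end{document}
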